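\documentclass[aps,prl,notitlepage,onecolumn,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On the Eternal Cycles of a Cosmic Ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ghost dilaton with a periodic potential can carry a closed radiation universe through a sequence of bounces. The evidence that this sequence continues has been numerical, and the mechanism has been expected to fail once shear outweighs the ghost. We prove that, for all values of the parameters and with no restriction on the anisotropy, almost every Bianchi IX solution exists for all time and bounces infinitely often. Limit cycles play no part in this. For a free ghost the result is sharp: a solution that is not axisymmetric is causally geodesically complete if and only if the ghost momentum is nonzero. This settles a question left open by Volkov. We also follow linear perturbations of the isotropic free-ghost universe through infinitely many cycles. All gravitational waves remain bounded, as do all but finitely many scalar modes for generic amplitude, but the scalar quadrupole always grows.
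\end{abstract}

\maketitle

\section{Introduction}

Fields with negative kinetic energy are usually rejected because they allow the vacuum to decay \cite{CHT,Cline}. A wrong sign does not by itself force a runaway, however. Several mechanical systems with ghosts are now known to be stable, both classically and quantum mechanically \cite{DHMV,Quantum}. Those proofs rely on an additional conserved quantity, which a cosmological model does not usually provide.

In cosmology a ghost is the simplest way to turn contraction into expansion. Barrow, Kimberly and Magueijo found exact oscillating closed universes containing radiation and a free ghost \cite{BKM}. Alexander, Cormack and Gleiser added a periodic potential, so that a gauge coupling set by the ghost wanders from cycle to cycle \cite{ACG}. Alexander, Cormack, Lowe and Sims (ACLS) then argued from numerical phase portraits of isotropic solutions that limit cycles make this model classically stable \cite{ACLS}. They also integrated scalar perturbations over a cycle, leaving the radiation unperturbed.

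The main classical threat to such a bounce is anisotropy. Shear and ghost kinetic energy both scale as $a^{-6}$, and Barrow and Tsagas concluded that a singularity forms when the shear is the larger of the two \cite{BT}. Small axisymmetric oscillations were studied in \cite{BS}, and the numerical Mixmaster solutions of \cite{BG} collapsed when the ghost was weak. The closest work to ours is by Volkov \cite{Volkov}, who found numerically that Bianchi IX universes containing only a free ghost bounce repeatedly. He suggested that they are eternal and geodesically complete, and noted that a proof was lacking. Awad, Chirkov, Golovnev and Toporensky have since analyzed the Kasner epochs of that system \cite{Awad}. Oscillating Mixmaster volumes also appear in older work of Rugh and Jones \cite{RJ}.

In this work we prove that endless cycling is generic in the ACLS model, for every choice of its parameters and for arbitrarily large anisotropy. We then prove the statements suggested by Volkov and identify the exceptional solutions. Finally we include the radiation in the perturbation equations, determine their behavior over infinitely many cycles for a free ghost, and discuss what remains open.

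\section{Background Equations}

With signature $(-,+,+,+)$, the action of \cite{ACLS} is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R+\frac12\partial_\mu\psi\,\partial^\mu\psi-V(\psi)-\frac{g_0}{4}e^{-2\psi/M_p}F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where $V=-\Lambda^4(1+\cos(\psi/f))$. As in that paper, the gauge field is comoving radiation with $F_{\mu\nu}F^{\mu\nu}=0$ and density $\rho_{F0}/a^4$. We set
\[
\theta=\frac{\psi}{\sqrt6M_p},\qquad U(\theta)=-\frac{V}{3M_p^2}\ge0,\qquad \Gamma=\frac{\rho_{F0}}{3M_p^2},
\]
and identify values of $\theta$ that differ by a period of $U$.

For comoving matter the general Bianchi IX metric can be taken diagonal \cite{EM},
\begin{equation}
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,\omega_i^2,
\end{equation}
where $\sum\omega_i^2$ is the unit three-sphere. We use the variables of Misner and of Belinskii, Khalatnikov and Lifshitz \cite{Misner,BKL}:
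\[
x_i=a_i^2,\quad y_i=\ln a_i,\quad v=a^3=a_1a_2a_3,\quad \alpha=\ln a,\quad \beta_i=y_i-\alpha,\quad |\beta|^2=\tfrac16\sum\beta_i^2 .
\]
A dot denotes $d/d\tau$ with $d\tau=dt/a^3$, a prime denotes $d/d\eta$ with $d\eta=dt/a$, and a subscript $t$ denotes $d/dt$. With $\{i,j,k\}=\{1,2,3\}$ and $W=\sum x_i^2-2\sum_{i<j}x_ix_j$, the field equations are
\begin{gather}
\ddot y_i=2(x_j-x_k)^2-2x_i^2+\Gamma a^2-3Ua^6,\qquad \dot\theta=L,\qquad \dot L=-\tfrac12a^6U_\theta,\label{eom}\\
2\mathcal C\equiv\dot\alpha^2+L^2-|\dot\beta|^2-\tfrac13W-\Gamma a^2+Ua^6=0.\label{con}
\end{gather}
They are Hamilton's equations for $\mathcal C$, with momenta $(\dot\alpha,L,-\dot\beta)$.

A \emph{bounce} is a local minimum of $a$. A solution is \emph{axisymmetric} if two of the $a_i$ agree at all times. ``Almost every'' refers to volume on the constraint surface \eqref{con}. Our two main results are the following.

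\begin{theorem}
Let $\rho_{F0}>0$, $\Lambda\ge0$ and $f>0$ be arbitrary. Almost every solution exists for all $t\in\mathbb R$ and has infinitely many bounces in both time directions. The corresponding initial data form a countable intersection of open dense sets. The same holds within the class of isotropic solutions, where these solutions are also timelike and null geodesically complete. In neither class does a periodic orbit attract a set of positive measure.
\end{theorem}

\begin{theorem}
Let $\Lambda=0$ and $\rho_{F0}\ge0$, so that $L$ is constant. A solution that is not axisymmetric is timelike and null geodesically complete if and only if $L\neq0$. When $\rho_{F0}=0$, each of these complete solutions has infinitely many bounces in both time directions.
\end{theorem}

The equations are invariant under time reversal, so we only consider the future. The letters $c$ and $C$ denote positive constants that may depend on the solution.

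\medskip\noindent\emph{Basic estimates.}
The trace and trace-free parts of \eqref{eom} are
\begin{gather}
\ddot\alpha=\tfrac23W+\Gamma a^2-3Ua^6,\label{al}\\
\ddot\beta_i=\tfrac43\left[(x_j-x_k)^2+x_i(x_j+x_k-2x_i)\right].\label{be}
\end{gather}
For the smallest axis the right side of \eqref{be} is nonnegative, and vanishes only at $\beta=0$. For an axis strictly larger than the other two it is negative.

At a given instant, order the axes so that $x_1\ge x_2\ge x_3$, and define
\[
X=x_2x_3,\qquad M=a^3a_3,\qquad Z=W+5X=(x_1-x_2-x_3)^2+X .
\]
Using $x_3^2\le X\le Z$ and $x_1x_3=(x_1-x_2)x_3+X$, we obtain
\begin{equation}
X\le M\le a^4,\qquad -4X\le W\le Z,\qquad (x_1-x_2)^2\le2Z,\qquad x_1x_3\le3Z.\label{Z}
\end{equation}
Since $v_t=3\dot\alpha$, equation \eqref{al} gives
\begin{equation}
v_{tt}\ge 3\Gamma/a-8a-9a^3\max U.\label{vtt}
\end{equation}

We also need the equations in conformal time. Put $\mathcal H=a'/a=a_t$ and $\mathcal E=|\beta'|^2+\mathcal V$, where $\mathcal V(\beta)=W/3a^4\ge-4/3$. Then
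\begin{gather}
\beta''+2\mathcal H\beta'=-\tfrac12\nabla\mathcal V,\qquad \mathcal E'=-4\mathcal H|\beta'|^2,\label{c1}\\
\mathcal H^2+\theta'^2+a^2U=\mathcal E+\Gamma/a^2,\label{c2}\\
\mathcal H'+2\mathcal H^2=2\mathcal V+\Gamma/a^2-3a^2U.\label{c3}
\end{gather}
The only critical point of $\mathcal V$ is $\beta=0$, where $\mathcal V=-1$. While the universe expands $\mathcal E$ cannot increase, so $a_t$ stays bounded.

\medskip\noindent\emph{Escape routes.}
The potential $\mathcal V$ has three narrow channels that run to infinity. We first show that only axisymmetric solutions can escape along one.

\begin{lemma}
Suppose a solution extends to $\tau=\infty$ with $a_1/a_2\to1$ and $a_3/a_1\to0$, and that the negative part of $\dot y_1+\dot y_2$ is integrable. Then $a_1\equiv a_2$.
\end{lemma}

\noindent\emph{Proof.}
Let $b=a_1a_2$, $w=y_1-y_2$ and $\Delta=x_1-x_2=2b\sinh w$. At late times \eqref{be} gives $\ddot\beta_3\ge\frac43(\Delta^2+bx_3)$. A negative convex function on a half-line is nonincreasing, so $\dot\beta_3\le0$, and $\Delta^2$ and $bx_3$ are integrable. By hypothesis $b$ is bounded away from zero, so $x_3$ is integrable too.

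From \eqref{eom}, $\ddot w=-4\Delta(x_1+x_2-x_3)$. The transverse energy $E=\dot w^2+4\Delta^2$ therefore obeys
\[
\dot E=8x_3\Delta\dot w+8(\dot b/b)\Delta^2\ge-2\left[x_3+\max(0,-\dot b/b)\right]E .
\]
The bracket is integrable. If $E$ vanishes at some time, then $w\equiv0$ by uniqueness. Otherwise $E\ge E_0>0$ at late times. In that case, since $w\to0$, we eventually have
\[
\frac12\frac{d^2(w^2)}{d\tau^2}\ge\dot w^2-4\Delta^2w\coth w\ge E_0-9\Delta^2 .
\]
This forces $w^2\to\infty$, a contradiction. $\square$

The next lemma is where the sign of the ghost matters. Let
\[
r=X+Ua^6,\qquad \ell=1+\max_i|y_i| .
\]

\begin{lemma}
Suppose a solution extends to $\tau=\infty$ with $r$ bounded, $\dot\alpha$ convergent and $L\to L_*\ne0$. Suppose also that either $r$ is integrable or $\ell r\to0$. Then the solution is axisymmetric.
\end{lemma}

\noindent\emph{Proof.}
The constraint bounds $\dot\beta$ and $Z$. Hence $\ell$ is Lipschitz and $\ell\le C(1+\tau)$. Under either hypothesis $\int_0^\tau\ell r=o(\tau)$.

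Consider $Q=y_1y_2+y_2y_3+y_3y_1$. From \eqref{eom},
\[
\ddot y_j+\ddot y_k=4x_i(x_i-x_j-x_k)+2\Gamma a^2-6Ua^6 .
\]
Also $\sum_{i<j}\dot y_i\dot y_j=3(\dot\alpha^2-|\dot\beta|^2)$. The constraint then gives the virial identity
\begin{equation}
\ddot Q=-6L^2+2W+6\Gamma a^2-6Ua^6+6\alpha(\Gamma a^2-3Ua^6)+4\sum_iy_ix_i(x_i-x_j-x_k).\label{vir}
\end{equation}
With the axes ordered, the last sum equals
\[
(x_1-x_2)(x_1y_1-x_2y_2)-x_3(x_1y_1+x_2y_2)+y_3x_3(x_3-x_1-x_2).
\]
The mean value theorem for $\frac12x\ln x$ gives $|x_1y_1-x_2y_2|\le\ell(x_1-x_2)$. By \eqref{Z} the sum is at most $14\ell Z$ in magnitude. Using \eqref{al},
\[
|\ddot Q+6L^2|\le C\ell\,(Z+\Gamma a^2+Ua^6)\le C\ell\left(\tfrac32\ddot\alpha+6r\right).
\]
If $p$ is the limit of $\dot\alpha$, then
\[
\int_0^\tau\ell\ddot\alpha=\big[\ell(\dot\alpha-p)\big]_0^\tau-\int_0^\tau\dot\ell\,(\dot\alpha-p)=o(\tau).
\]
Integrating twice, we find
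\begin{equation}
Q=-3L_*^2\tau^2+o(\tau^2).
\end{equation}

A product $y_iy_j$ is negative only if one factor is positive, so $Q\ge-3\ell\max(0,y_1,y_2,y_3)$. The largest $y_i$ therefore exceeds $c\tau$ at late times. Since $Z$ and $X$ are bounded, the ratio of the two largest axes tends to one and the smallest axis tends to zero. The smallest axis thus keeps its label, say 3. By \eqref{be} the bounded function $\dot\beta_3$ is nondecreasing, so $\dot y_1+\dot y_2=2\dot\alpha-\dot\beta_3$ converges. Its limit is positive because $y_1+y_2$ grows linearly. Lemma 1 now applies. $\square$

\medskip\noindent\emph{Singularities and recollapse.}
We can now list the ways in which the cycles might stop.

\begin{lemma}
If a solution ends at a finite proper time $t_*$, then $a\to0$, $\tau\to\infty$, $\dot\alpha$ has a finite nonpositive limit, and $Z$ stays bounded. Moreover, either the solution is axisymmetric or $L\to0$.
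\end{lemma}

\noindent\emph{Proof.}
By \eqref{vtt}, $u=1+v$ satisfies $u_{tt}\ge-\kappa^2u$ for some $\kappa>0$. Let $s=\cos\kappa(t_*-t)$. Near $t_*$ we have $s>0$ and $s_t\ge0$. There $u_ts-us_t$ is nondecreasing, so it eventually has one sign. If it is nonpositive, then $u/s$ is nonincreasing. If it is nonnegative, then the universe is expanding and $a_t$ is bounded. In both cases $v$ is bounded.

It follows that $v_{tt}\ge-C$, so $v_t$ has a limit in $(-\infty,\infty]$. The bound on $a_t$ during expansion excludes $+\infty$. Thus $\dot\alpha$ and $v$ converge, and so does $L$, because $|L_t|\le Cv$. The constraint bounds $\dot\beta$ and $Z$. If $v$ had a positive limit, the solution would remain in a compact set and could be continued. Hence $v\to0$, the limit of $\dot\alpha$ is nonpositive, and $\tau\to\infty$. Finally
\[
\int r\,d\tau\le\int(a+a^3\max U)\,dt<\infty,
\]
and Lemma 2 gives the last statement. $\square$

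The recollapse theorem of Lin and Wald \cite{LW} assumes energy conditions that the ghost violates, so we need a separate argument against endless expansion.

\begin{lemma}
Suppose a solution exists for all large $t$, and $a$ tends monotonically to $a_\infty\in(0,\infty]$. Then $\mathcal E$ is bounded. If $a_\infty=\infty$ or $\Gamma=0$, the solution is axisymmetric.
\end{lemma}

\noindent\emph{Proof.}
In expansion $\mathcal E$ is nonincreasing. In contraction it is nondecreasing, but $a^4(\mathcal E+\frac43)$ is nonincreasing because $|\beta'|^2\le\mathcal E+\frac43$. So $\mathcal E$ has a finite limit $\mathcal E_\infty$. By \eqref{c2} and \eqref{c3}, the quantities $\beta'$, $\mathcal V$, $\mathcal H$ and $\mathcal H'$ are bounded. In particular $a\le C(1+t)$, and $\eta\to\infty$. Assume now that $\Gamma/a^2\to0$. Then \eqref{c2} gives $\mathcal E_\infty\ge0$.

Suppose first that $|\beta|\to\infty$. Since $Z/a^4$ is bounded, \eqref{Z} shows that, after relabeling, $a_1/a_2\to1$ and $a_3/a_1\to0$. The function $\beta_3(\tau)$ is convex and tends to $-\infty$, which requires $\tau\to\infty$ and $\dot\beta_3\le0$. The negative part of $2\dot\alpha-\dot\beta_3$ is then integrable, and Lemma 1 gives axisymmetry.

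Otherwise $\beta(\eta_n)$ is bounded for some sequence $\eta_n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the translates $(\beta,\beta',\mathcal H)(\eta_n+\cdot)$ converges locally uniformly on $\mathbb R$. The limit $(\bar\beta,\bar\beta',\bar{\mathcal H})$ solves \eqref{c1} with $\mathcal E\equiv\mathcal E_\infty$, so $\bar{\mathcal H}|\bar\beta'|^2=0$. On an interval where $\bar{\mathcal H}\ne0$, the point $\bar\beta$ would rest at the critical point of $\mathcal V$, giving $\mathcal E_\infty=-1$. Hence $\bar{\mathcal H}\equiv0$.

Integrate \eqref{c3} over any fixed interval of the translates and pass to the limit. Since $U\ge0$, we find $\mathcal V(\bar\beta)\ge0$ everywhere. When the two largest axes are equal, $W=x_3(x_3-4x_1)<0$. So one axis of $\bar\beta$ is strictly the largest at all times. By \eqref{be}, the corresponding component of $\bar\beta$ is positive and strictly concave on all of $\mathbb R$. This is impossible. $\square$

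\medskip\noindent\emph{Proof of Theorem 1.}
A critical point of $\mathcal C$ on the constraint surface would have $\beta=0$ and vanishing velocities. Equations \eqref{con} and \eqref{al} would then give $\ddot\alpha=-a^4-2Ua^6\ne0$. So there is no critical point, and the Liouville measure
\[
d\mu=\delta(\mathcal C)\,d\alpha\,d\theta\,d^2\beta\,d\dot\alpha\,dL\,d^2\dot\beta
\]
is a smooth volume preserved by the flow $\Phi_\tau$.

Let $B$ be a set of data whose solutions extend to $\tau=\infty$ and eventually stay in a region $D$. Then $B\subset\liminf_n\Phi_n^{-1}(D)$, and Fatou's lemma gives
\begin{equation}
\mu(B)\le\mu(D).\label{fat}
\end{equation}
Taking $D$ to be a shrinking neighborhood of a periodic orbit shows that its basin has measure zero.

Two bounds let us estimate $\mu(D)$. First, $\int\delta(\mathcal C)\,d^2\dot\beta\le2\pi$. Second, at fixed $\alpha$ the set $Z\le N$ has area at most $C_N(1+\alpha^2)$ in the $\beta$ plane. Indeed, the part where all $x_i\le2\sqrt{2N}$ lies in a triangle of side $O(1+|\alpha|)$. By \eqref{Z}, the rest lies in the strip $0\le y_1-y_2\le\sqrt{2N}e^{-2y_1}$, with $y_1$ bounded below, and its permutations. These strips have finite area.

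The axisymmetric data have measure zero. By Lemmas 3 and 4, any other solution that ends, or has $a$ eventually monotone, falls into one of two classes.

In the first class the solution ends at a finite $t_*$ with $a\to0$ and $L\to0$. Since $\Gamma>0$, \eqref{vtt} makes $v$ convex near $t_*$, and therefore decreasing. Consequently
\[
|L(t)|\le C\int_t^{t_*}v\,dt\le C(t_*-t)\,v(t).
\]
For some integer $N$ and every $j$, the solution eventually stays in
\[
D_j=\{\alpha\le-j,\ |\dot\alpha|\le N,\ Z\le N,\ |L|\le e^{3\alpha}\}.
\]
We have $\mu(D_j)\le C_N\int_{-\infty}^{-j}(1+\alpha^2)e^{3\alpha}d\alpha\to0$. By \eqref{fat} and a union over $N$, this class has measure zero.

In the second class the solution exists for all large $t$, and $a$ tends monotonically to a finite limit. The limit is not zero, since \eqref{vtt} would then give $v_{tt}\to\infty$. So $\tau\to\infty$, and by Lemma 4 the quantities $L$, $Z$ and $\ddot\alpha$ are bounded. As $\dot\alpha$ is integrable, it tends to zero. The solution eventually stays in the set where $|\alpha|,|L|,Z\le N$ and $|\dot\alpha|\le1/j$. That set has measure $O(1/j)$, so this class also has measure zero.

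Almost every solution is therefore eternal, and $a_t$ changes sign at arbitrarily late and arbitrarily early times. For each $n$, the condition that $a_t$ takes both signs after $t=n$ and both signs before $t=-n$ is open. It is dense because it has full measure. This gives the topological statement.

For isotropic solutions the invariant measure is $d\alpha\,d\theta\,d\varphi$, where
\[
\dot\alpha+iL=(\Gamma a^2-a^4-Ua^6)^{1/2}e^{i\varphi}.
\]
Here $a^2\le\Gamma$, and $a\to0$ implies $L\to0$, so only the same two classes arise. In the first, $|L|\le a^3$ gives $|\sin\varphi|\le Ca^2$, and the measure of $D_j$ again tends to zero. In the second, the regions have finite measure and shrink to a subset of the null set $\dot\alpha=0$. Inequality \eqref{fat} applies as before.

Finally, \eqref{vtt} shows that every maximum of $a$ exceeds a fixed $a_*>0$. Since $|a_t|\le\sqrt\Gamma/a$ for isotropic solutions, $a$ then stays above $a_*/2$ for a fixed time. Hence $\int\min(1,a)\,dt=\infty$, which implies completeness by the criterion \eqref{I} below. $\square$

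\medskip\noindent\emph{Proof of Theorem 2.}
If $L=0$, equations \eqref{c2} and \eqref{c3} give $aa_{tt}=-2|\beta'|^2-\Gamma/a^2$. A positive concave function on $\mathbb R$ is constant. An eternal solution would thus have $\beta'\equiv0$, and so $\beta\equiv0$. This proves necessity.

Now let $L\ne0$, and suppose the solution is not axisymmetric. By Lemma 3 it exists for all $t$. Let $P_i$ be the covariant momenta of a causal geodesic in the frame $\omega_i$. The sum $\sum P_i^2$ is conserved, being the sum of the squares of the three Killing charges. The affine parameter $\lambda$ obeys $(dt/d\lambda)^2\le1+\sum P_i^2/x_i$. Completeness therefore follows if
\begin{equation}
I=\int^\infty\min(1,a_1,a_2,a_3)\,dt=\int\min(a^3,M)\,d\tau\label{I}
\end{equation}
diverges. Assume that $I<\infty$, and let $J$ be the set of times at which $|\dot\alpha|\le1$ and $\Gamma a^2\le6M$.

Consider a time in $J$ at which $M=M_0\ge1$. As long as no $y_i$ has changed by more than one, \eqref{con}, \eqref{al} and \eqref{Z} give
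\[
|\dot\beta|^2+|\ddot\alpha|\le C(\dot\alpha^2+M_0).
\]
All velocities therefore remain $O(M_0^{1/2})$, and the condition on the $y_i$ persists, over a $\tau$ interval of length $cM_0^{-1/2}$. Since $a^4\ge M$, this interval contributes at least a fixed positive amount to $I$. Such times cannot occur arbitrarily late. So $M<1$ on $J$ at late times. The smallest axis is then less than one, the integrand of \eqref{I} is $M$, and $\int_JM\,d\tau<\infty$.

While $|\dot\alpha|\le1$, equation \eqref{al} gives
\begin{equation}
\ddot\alpha\ge-3M\ \text{ on }J,\qquad \ddot\alpha\ge3M\ \text{ off }J.\label{J}
\end{equation}
The total decrease of $\dot\alpha$ within $[-1,1]$ is therefore finite. Also $\liminf|\dot\alpha|=0$. Otherwise $a$ would either increase monotonically to infinity, contrary to Lemma 4, or reach zero in finite proper time. These two facts imply $\dot\alpha\to0$, and hence $\tau\to\infty$.

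Now \eqref{J} shows that $M$ is integrable off $J$ as well. It is also bounded there, since the constraint gives $6M-\frac43M\le1+L^2$. Because $r=X\le M$, Lemma 2 makes the solution axisymmetric. This contradiction proves completeness.

Finally let $\Gamma=0$, and suppose that $a$ is eventually monotone. Lemma 4 leaves only $a\to0$. Then $\tau\to\infty$, and $\dot\alpha$ converges because
\[
\frac{d}{d\tau}\left(\dot\alpha^2+\tfrac43a^4\right)=\tfrac43\dot\alpha\,(W+4a^4)\le0 .
\]
With $\beta_1\ge0$ the largest component, $\ell r\le(1+|\alpha|+2\beta_1)\,a^4e^{-2\beta_1}\to0$. Lemma 2 again gives a contradiction. $\square$

The axisymmetric exception is real, for every choice of parameters. Take $\beta=0$, $\dot\alpha=-2$, any $L$, and a small $a=a_0$, with $\dot\beta_1=\dot\beta_2>0$ fixed by the constraint. As long as $\dot\alpha\le-1$ and $\beta_3\le0$, all accelerations are $O(a^2)$, so the velocities change by only $O(a_0^2)$. Both conditions therefore persist, and $a$ reaches zero in the finite proper time $\int a^3d\tau$.

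\medskip\noindent\emph{Inhomogeneous perturbations.}
We now perturb an isotropic solution, treating the radiation as a perfect fluid. Let $\phi$ be the Newtonian gauge potential and $\chi=\delta\theta$. We take a harmonic with $k^2=n^2-1$ and $n\ge3$, for which this gauge is completely fixed.

In the standard equations \cite{MFB}, the radiation drops out of the combination $\delta p-\delta\rho/3$. Using $a''/a=\theta'^2-1-2a^2U$, that combination and the ghost equation become
\begin{gather}
\phi''+4\mathcal H\phi'+\left(\tfrac13k^2-4-4a^2U\right)\phi=-2\theta'\chi'+2a^2U_\theta\chi,\label{p1}\\
\chi''+2\mathcal H\chi'+\left(k^2+\tfrac12a^2U_{\theta\theta}\right)\chi=4\theta'\phi'-a^2U_\theta\phi.\label{p2}
\end{gather}
The two Einstein constraints then determine the density and velocity of the radiation. Tensor modes obey $(a^2h')'+k^2a^2h=0$.

For $\Lambda=0$ the background of \cite{BKM} can be written as
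\[
z\equiv ae^{i\theta}=a_+\cos\eta+ia_-\sin\eta,\qquad 0<a_-\le a_+,\qquad \Gamma=a_+^2+a_-^2 .
\]
The perturbation equations then have period $\pi$. Let $\gamma=\Gamma/(2a_+a_-)$.

\begin{theorem}
Let $\Lambda=0$, with any ratio $a_+/a_-$.
(i) Every tensor mode is bounded for all time.
(ii) The scalar mode $n=3$ has Floquet multipliers $\lambda^{\pm1}$ with $\lambda>1$, and a nonreal pair on the unit circle.
(iii) If none of $24\gamma$ and $(24\pm11\sqrt3)\gamma$ is an integer, all but finitely many scalar modes are bounded for all time.
\end{theorem}

\noindent\emph{Proof.}
We write $u_q$ for the coefficient of $e^{iq\eta}$ in a function $u$.

(i) The tensor equation is $(ah)''+(n^2-\theta'^2)ah=0$. In the static case $a_+=a_-$ its frequency is $k\in(n-1,n)$. The rotation number of a Hill equation is continuous in its coefficients. Stability can therefore first be lost only through a real solution with $h(\eta+\pi)=(-1)^\nu h(\eta)$ that has $\nu=n-1$ or $\nu=n$ zeros per period \cite{MW}. Sturm comparison excludes $\nu=n$, because zeros are more than $\pi/n$ apart.

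For $\nu=n-1$, split $h=h_<+h_>$ into its frequencies of magnitude at most $n-1$ and at least $n+1$. Since $z''=-z$, any real $2\pi$-periodic $u$ satisfies
\[
\frac1{2\pi}\int_0^{2\pi}a^2(u'^2-k^2u^2)\,d\eta=\sum_q(q^2-n^2)|(zu)_q|^2 .
\]
The function $zh_<$ has only frequencies $|q|\le n$, and $zh_>$ has only $|q|\ge n$. So the two pieces are orthogonal for this form, and on each piece all terms have one sign. A solution $h$ is orthogonal to every $u$, so the form vanishes on both pieces. Thus $(zh)''+n^2zh=0$. Dividing by $z$ and taking the imaginary part gives $\theta'h'=0$, whence $h=0$.

(ii) The monodromy has determinant one. It is similar to its inverse, by the symmetry $(\eta,\phi,\chi)\to(-\eta,\phi,-\chi)$. Its characteristic polynomial is therefore $\lambda^2\Pi(\lambda+1/\lambda)$, with $\Pi$ a real monic quadratic. In the static case the frequencies for $n=3$ solve
\[
3\omega^4-44\omega^2-32=0 .
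\]
One root has $\omega^2<0$ and the other has $9<\omega^2<16$. Hence $\Pi(2)<0<\Pi(-2)$, which is statement (ii). By continuity it suffices to exclude real periodic and antiperiodic solutions at every amplitude.

Equations \eqref{p1} and \eqref{p2} combine into
\[
(iz\chi)''+9\,iz\chi=z\phi''+4z'\phi'-\tfrac43z\phi .
\]
Write $\phi=\xi''+\frac83\xi$, where $\xi$ is real and has the same periodicity. In Fourier components,
\[
(9-q^2)(iz\chi)_q=P(q)(z\xi)_q,\qquad P(q)=\left[\tfrac83-(q-1)^2\right]\left[\tfrac83-(q+1)^2\right].
\]
In particular $(z\xi)_{\pm3}=0$. The product $\overline{z\xi}\,iz\chi$ is purely imaginary, so Parseval's identity gives
\begin{equation}
\sum_{q\ne\pm3}c_q|(z\xi)_q|^2=0,\qquad c_q=\frac{P(q)}{9-q^2}.\label{par}
\end{equation}
Here $c_0=25/81$, $c_{\pm1}=-4/9$, $c_{\pm2}=-19/9$, and $c_q\le-q^2$ for $|q|\ge4$.

A periodic solution involves only odd $q$, so $\xi=0$. An antiperiodic solution involves only even $q$. As $c_q$ is even, the real and imaginary parts of $z\xi$ contribute separately to \eqref{par}. Each is a function $u$ that vanishes somewhere, so
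\[
|u_0|^2\le\Big(\sum_{q\ne0}|u_q|\Big)^2\le2\sum_{q\ne0}|c_q||u_q|^2 .
\]
We used the Cauchy--Schwarz inequality and the fact that the sum of $|c_q|^{-1}$ over even $q\neq0$ is less than 2. Since $2c_0<1$, again $\xi=0$. In both cases $\phi=0$, and then \eqref{p1} and \eqref{p2} give $\chi=0$.

(iii) The vector $Y=(k\phi,\phi',k\chi,\chi')$ obeys $Y'=(kA_0+A_1+k^{-1}A_2)Y$. The matrix $A_0$ is constant, with simple eigenvalues $\pm i$ and $\pm i/\sqrt3$. In its eigenbasis, a periodic substitution $1+T_1/k+T_2/k^2$ removes the off-diagonal terms up to $O(k^{-2})$. Each step only requires division by differences of these eigenvalues. The multipliers thus lie within $O(k^{-2})$ of their WKB values.

On the ghost branch, \eqref{p1} gives $\phi'=[-3\theta'+O(k^{-1})]\chi$. On the sound branch, \eqref{p2} gives $\chi'=[-2\theta'+O(k^{-1})]\phi$. The two reduced equations are
\begin{gather*}
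(a\chi)''+\left[n^2+11\theta'^2+O(k^{-1})\right]a\chi=0,\\
(a^2\phi)''+\left[\tfrac13k^2-4\theta'^2-2\Gamma/a^2+O(k^{-1})\right]a^2\phi=0.
\end{gather*}
The period averages of $\theta'^2$ and $\Gamma/a^2$ are $\gamma$ and $2\gamma$. Up to $O(n^{-2})$ the multipliers are therefore $e^{\pm i\pi\omega_g}$ and $e^{\pm i\pi\omega_s}$, where
\[
\omega_g=n+\frac{11\gamma}{2n},\qquad \omega_s=\frac n{\sqrt3}-\frac{1+24\gamma}{2\sqrt3\,n}.
\]

Suppose that two of them come within $o(1/n)$ of each other along a sequence of $n$. They cannot both belong to the ghost branch. Let $j$ be the integer nearest to $n/\sqrt3$. Along a subsequence we then have
\[
n^2-3j^2\to1+24\gamma+11\sqrt3\,\epsilon\gamma,\qquad\epsilon\in\{0,\pm1\}.
\]
The left side is an integer, so this contradicts the hypothesis. For large $n$ the multipliers are thus separated by $c/n$ and lie within $O(n^{-2})$ of the unit circle. Their set is invariant under $\lambda\to1/\bar\lambda$, so each is simple and lies exactly on the circle. $\square$

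Two conclusions carry over to $\Lambda>0$, for as long as the background satisfies $a\ge\delta$ with a fixed $\delta>0$. First, the diagonal entries of $A_1$ in the eigenbasis of $A_0$ are $-\mathcal H$ and $-2\mathcal H$, and their integrals are bounded. The substitution $1+T_1/k$ then gives $|Y(\eta)|\le Ce^{C|\eta|/k}|Y(0)|$ at large $k$, for any $\Lambda$ and $f$.

Second, the quadrupole still grows exponentially if $\Lambda$ is small enough at fixed $f$, $\Gamma$ and $\delta$. The transfer matrix over each interval of length $\pi$ is within $O(\Lambda^4)$ of a free monodromy. That monodromy ranges over a compact set and changes by $O(\Lambda^4)$ from one interval to the next. By (ii), the cone in which the leading eigencomponent exceeds the sum of the other three in norm is mapped strictly into itself and expanded. Both properties survive these small changes.

\section{Discussion}

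We have shown that the cycles of the ghost-dilaton universe continue forever for almost all homogeneous data, whatever the values of $\Lambda$ and $f$. This includes the parameters explored in \cite{ACG,ACLS}. The explanation is different from the one proposed there, since the flow preserves volume and has no attracting limit cycles. What protects the universe is that a singularity requires either exact axisymmetry or a ghost momentum that vanishes exactly at the crunch.

The comparison of shear and ghost energy in \cite{BT} is correct when the spatial curvature is isotropic, because $|\dot\beta|$ is then conserved. In a contracting Mixmaster universe it is reduced by reflections from the curvature walls \cite{Misner,BKL}, and these do not act on $L$. In the billiard picture \cite{DHN}, the walls confine the motion to the light cone $Q\ge0$, while a ghost makes the velocity spacelike. The identity \eqref{vir} turns this conflict into a proof without any Kasner approximation. It is an analogue of the Lagrange--Jacobi identity of celestial mechanics, and our use of Liouville measure follows the idea behind the improbability of collisions in that subject \cite{Saari}. The axisymmetric solutions are exceptional here just as the Taub solutions are for ordinary matter \cite{Ringstrom}.

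Theorem 2 uses the ghost only through equal negative contributions to the density and pressure, proportional to $a^{-6}$. The averaged spin term of a relativistic fluid in Einstein--Cartan gravity has the same form \cite{Pop}. In that effective description, any nonzero spin density therefore makes every Bianchi IX universe that is not axisymmetric causally geodesically complete, however large its initial shear.

Theorem 3 shows that the homogeneous results cannot be promoted to full linear stability on the three-sphere for a free or weakly self-interacting ghost. The growing quadrupole is present even in the static solution. It does not appear in \cite{BT}, where the ghost and the radiation are given a common four-velocity. At short wavelengths the theorem supports the picture of \cite{ACLS} and extends it to infinitely many cycles. The same resonance problem was studied for a different oscillating universe in \cite{GHRT}, where the resonant parameters are dense. Here the values of $\gamma$ excluded in (iii) form only a discrete set.

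Several questions remain open. We have no lower bound on $a$ that is uniform over the cycles, so an anisotropic bounce may occur at curvatures beyond the range of the effective theory. For anisotropic solutions with $\Lambda>0$ we have proved that comoving observers live forever, but not that every geodesic is complete. We have not treated tilted radiation, coherent gauge fields or nonlinear inhomogeneity. Our results are also classical, and they leave the bounds from vacuum decay \cite{CHT,Cline} unchanged.

\end{document}
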